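\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\TT{\mathcal T}
\newcommand\RR{\mathcal R}
\newcommand\vv{\textsc v}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{Stable sign-changing bound states\\ for the subcritical NLS equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bound state of the focusing subcritical NLS equation on a noncompact metric graph, with Kirchhoff conditions, can change sign and still be orbitally stable in the whole energy space. For every subcritical power and every mass, we construct a graph with three bounded edges that carries such a state. These states are not local minimizers of the energy at fixed mass, and their Morse index is infinite. They are stable because the momentum radiated along the half-lines dominates the mass that a perturbation can extract from them. The perturbations are only required to be small in $H^1$.
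\end{abstract}

\section{Introduction}

Let $\G$ be a noncompact metric graph and let $p\in(2,6)$. The focusing NLS equation
\begin{equation}\label{nls}
i\partial_tu+u''+|u|^{p-2}u=0\quad\text{on }\G,
\end{equation}
with Kirchhoff conditions at the vertices, preserves the energy
\[
E(u)=\frac12\int_\G|u'|^2dx-\frac1p\int_\G|u|^pdx
\]
and the mass $\|u\|^2_{L^2(\G)}$. A \emph{bound state} of mass $\mu$ is a critical point $\phi$ of $E$ among functions of mass $\mu$. It solves
\begin{equation}\label{stat}
\phi''+|\phi|^{p-2}\phi=\lambda\phi
\end{equation}
for some $\lambda\in\R$, and generates the standing wave $e^{i\lambda t}\phi$. It is \emph{orbitally stable} if every solution that starts sufficiently close to $\phi$ in $H^1(\G)$ remains close to the circle $\{e^{i\theta}\phi\}$ for all times. Here graphs are connected and have finitely many edges, at least one of which is a half-line. Functions in $H^1(\G)$ are complex valued and continuous, and the Kirchhoff condition requires that the outgoing derivatives at each vertex add up to zero.

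The known stable bound states come from minimization, through the classical arguments of \cite{cl,gss}. This is the case for ground states \cite{ast1,ast2}. It is also the case for the excited states of Adami, Serra and Tilli \cite{ast3}, who showed that, when the mass is large, every bounded edge hosts a positive local minimizer; see \cite{bmp,knp} for later developments. They point out that the stability of other excited states is largely open, and they propose the study of sign-changing bound states.

Sign-changing states have been found in several settings \cite{cfn,ddgst,nps,st}, but they are never local minimizers (Remark~\ref{notmin}), and the rigorous results on their behaviour under general perturbations concern instability \cite{nps}. In Euclidean space, too, a standing wave that does not minimize the energy is expected to be unstable, since radiation allows it to slide to lower levels \cite{cu,ty}. Stable waves that are not minimizers do occur in integrable problems, where further conservation laws are available \cite{gp}, but nothing of this kind is available on a general graph. One is thus led to ask whether, on a noncompact graph, stability forces minimality, and in particular whether a stable bound state must have constant sign.

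We show that the answer to both questions is negative. We prove (Theorem~\ref{main} and Corollary~\ref{cor}) that \emph{for every $p\in(2,6)$ and every $\mu>0$ there are a noncompact graph $\G$ and a real, sign-changing bound state $\phi$ of mass $\mu$ such that}
\[
\sup_{t\in\R}\,\inf_{\theta\in\R}\|u(t)-e^{i\theta}\phi\|_{H^1(\G)}\le C\|u(0)-\phi\|_{H^1(\G)}
\]
\emph{for every solution of \eqref{nls} with $u(0)$ close to $\phi$ in $H^1(\G)$.} On the same graph this happens for an interval of masses. No symmetry or decay is imposed on $u(0)$. The constrained energy has infinitely many negative directions at $\phi$. As far as we know, these are the first bound states on a noncompact Kirchhoff graph that are proved to be orbitally stable without being local minimizers.

The states in question are odd functions supported on a loop, of the kind found on the tadpole graph in \cite{cfn,nps}. Their multiplier $\lambda=-\omega$ is negative, so that $\omega$ is embedded in the continuous spectrum. They minimize the energy locally among odd functions, but an even perturbation can lower the energy by drawing mass away from the loop. The problem is to bound this transfer of mass for all times.

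One cannot do so by treating the equation on the half-lines as a perturbation of the linear one: the power is subcritical, there are solitons of arbitrarily small $H^1$ norm, and we have no way to exclude that outgoing waves come back. We use conservation laws instead. By conservation of energy, the momentum carried by the half-lines is at most a fixed multiple of the transferred mass. If the graph has the property that every transfer of mass produces a \emph{larger} multiple of momentum, whatever comes in from infinity, then the transfer must remain small. This property can be tested on the linearized equation, one frequency at a time, and it yields a stability criterion valid on any graph with a loop (Theorem~\ref{crit}). The scheme is inspired by the method of integral quadratic constraints in control theory \cite{mr}. We also use a virial estimate taken from \cite{kmm}.

To meet the criterion one has to overcome a specifically one-dimensional obstruction. The attractive potential created by $\phi$ tends to bind a slow wave, and this wave is then amplified (Example~\ref{tad}). We tune one edge so that a resonance near the energy $2\omega$ turns this attraction into a repulsion, and a second edge so that slow waves are not amplified at all in the limit of zero speed. An arithmetic condition on the lengths prevents the trapping of fast waves, a phenomenon studied in \cite{cdv}.

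The graphs obtained in this way are special: they have many half-lines and carefully chosen lengths. We do not characterize the graphs that carry stable sign-changing states, and we leave open whether such a state can have $\lambda>0$.

Section~2 introduces the odd bound states and two auxiliary estimates. Section~3 contains the stability criterion. In Section~4 we construct the graphs and prove the main theorem, and Section~5 illustrates its scope with some examples.

\section{Preliminary tools}

In this section and the next, $\G$ is any noncompact graph containing a self-loop of length $2$, which we identify with $[-1,1]$. The reflection $x\mapsto-x$ of the loop, extended by the identity, is an isometry of $\G$. Accordingly, every function splits into an odd and an even part, $u=u^o+u^e$, which are orthogonal in $L^2$ and in $H^1$. Odd functions vanish outside the loop, while even functions are unrestricted there. We recall from \cite{cfn17} that every datum in $H^1(\G)$ generates a unique solution $u\in C(\R;H^1)\cap C^1(\R;(H^1)^*)$ of \eqref{nls}, with constant mass and energy.

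\begin{lemma}\label{odd}
There is $g_0>0$, depending only on $p$, such that for $g\in(0,g_0]$ there is a real odd bound state $\phi=\phi_g$, positive on $(0,1)$, with mass $\mu=g^{2/(p-2)}$ and multiplier $\lambda=-\omega$. It has the following properties.
\begin{itemize}
\item[(i)] The number $\omega$ and the functions
\[
V=\tfrac p2|\phi|^{p-2},\qquad W=\left(\tfrac p2-1\right)|\phi|^{p-2}
\]
(as elements of $L^\infty$) are analytic in $g$ in a neighbourhood of $[0,g_0]$. Moreover $\omega=\pi^2+O(g)$, $|\phi|^{p-2}=g|\sin\pi x|^{p-2}+O(g^2)$ on the loop, and $\omega+\|V\|_\infty+\|W\|_\infty\le11$.
\item[(ii)] Let $S(u)=2E(u)-\omega\|u\|_2^2$. There are $c,C>0$ such that, if $v$ is odd and close to $\{e^{i\theta}\phi\}$ in $H^1$, and $\theta=\arg\int v\phi$, then
\[
c\|v-e^{i\theta}\phi\|_{H^1}^2\le S(v)-S(\phi)+C\left(\|v\|_2^2-\mu\right)^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
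Consider the problem
\[
\psi''+\omega\psi+g\psi^{p-1}=0,\qquad\int_0^1\psi^2=\tfrac12,
\]
for $\psi\in C^2[0,1]$ vanishing at the endpoints. Since $\psi\mapsto\psi/\sin\pi x$ is bounded from this space to $C[0,1]$, the powers of $\psi$ are analytic functions of $\psi$ near $\sin\pi x$. As $\pi^2$ is a simple Dirichlet eigenvalue, the implicit function theorem gives an analytic branch $(\psi_g,\omega_g)$ through $(\sin\pi x,\pi^2)$. Extend $g^{1/(p-2)}\psi_g$ to an odd function $\phi$ on $\G$. The two outgoing derivatives at the vertex of the loop cancel, so $\phi$ is a bound state, and (i) follows.

For (ii) we may assume $\theta=0$ and write $v-\phi=\alpha\phi+y$, with $\alpha\in\R$ and $\int y\phi=0$. We have $S(\phi+z)=S(\phi)+Q(z)+o(\|z\|_{H^1}^2)$, where
\[
Q(z)=\int_\G\left(|z'|^2-(\omega+V)|z|^2-W\re z^2\right)dx.
\]
The second Dirichlet eigenvalue on $(0,1)$ is $4\pi^2$, so $Q(y)\ge c\|y\|_{H^1}^2$ if $g_0$ is small. Hence $Q(v-\phi)\ge c'\|v-\phi\|_{H^1}^2-C\alpha^2$. To conclude, observe that $2\alpha\mu=\|v\|_2^2-\mu-\|v-\phi\|_2^2$.
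\end{proof}

\begin{remark}\label{notmin}
If $z$ is supported in a half-line, then $z\perp\phi$ and $Q(z)=\|z'\|_2^2-\omega\|z\|_2^2$. Thus the constrained energy has infinite Morse index at $\phi$.

More generally, no real sign-changing solution $\phi$ of \eqref{stat}, on any graph, is a local minimizer at fixed mass. Otherwise, purely imaginary variations would show that the form $\int(|v'|^2+\lambda v^2-|\phi|^{p-2}v^2)$ is nonnegative. It vanishes at $|\phi|$, which would then be a nonnegative solution of a linear equation with Kirchhoff conditions, and hence strictly positive.
\end{remark}

The linearized equation for an even perturbation is
\begin{equation}\label{lin}
i\partial_tz+z''+(\omega+V)z+W\bar z=0.
\end{equation}
It is well posed in $L^2$ and $H^1$ and conserves $Q$. It couples the energies $\xi_1=\xi$ and $\xi_2=2\omega-\xi$ through the system
\begin{equation}\label{sys}
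\begin{aligned}
u_1''+(\xi_1+V)u_1+Wu_2&=F_1,\\
u_2''+(\xi_2+V)u_2+Wu_1&=F_2.
\end{aligned}
\end{equation}
This system is always understood for even functions, with Kirchhoff conditions. We call $\xi\in\mathbb C$ an \emph{eigenvalue} if \eqref{sys} with $F_1=F_2=0$ has a nonzero solution in $H^1(\G)^2$.

\begin{lemma}\label{growth}
If there is no nonreal eigenvalue, then every even $H^1$ solution of \eqref{lin} satisfies $\|z(t)\|_{H^1}=O(e^{\eta t})$ as $t\to+\infty$, for every $\eta>0$.
\end{lemma}

\begin{proof}
Let $H=-d^2/dx^2-V$ act on even functions. The pair $Z=(z,\bar z)$ solves $i\partial_tZ=(A-\omega)Z$, where
\begin{equation}\label{defA}
A=\begin{pmatrix}H&-W\\W&2\omega-H\end{pmatrix}.
\end{equation}
We claim that $(A-\xi)^{-1}$ is uniformly bounded on $\{\im\xi\ge\eta\}$. For large $\im\xi$ this is clear. For large $|\re\xi|$, one of the resolvents $(H-\xi_j)^{-1}$ has small norm and the other has norm at most $1/\eta$, so we can eliminate one unknown and use a Neumann series. On the remaining compact set the claim follows from the Fredholm alternative, because $W(H-\xi_j)^{-1}$ is compact.

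By the Gearhart--Pr\"uss theorem \cite{pr}, a semigroup on a Hilbert space whose generator has uniformly bounded resolvent on $\{\re>\eta\}$ is $O(e^{\eta t})$. This gives the bound in $L^2$, and conservation of $Q$ extends it to $H^1$.
\end{proof}

On each half-line we use the coordinate $x\ge0$. Let $\K$ be the union of the bounded edges and of the initial segments $[0,1]$ of the half-lines. For $b\in(0,1]$, let $\|z\|_b$ be the $L^2(\G)$ norm of $z$ multiplied by the weight that equals $e^{-bx}$ on the half-lines and $1$ elsewhere.

If $\Theta$ is smooth, bounded with its derivatives, and zero near $x=0$, set
\[
P_\Theta(z)=\sum\int_0^\infty2\Theta\im(\bar zz')\,dx,
\]
where the sum runs over the half-lines. Suppose that on the half-lines $z\in C_tH^1$ solves
\begin{equation}\label{half}
i\partial_tz+z''+\beta(t)z+\iota|z|^{p-2}z=0,\qquad\beta(t)\in\R,\quad\iota\in\{0,1\}.
\end{equation}
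Then the usual local conservation of momentum reads
\begin{equation}\label{mom}
\frac d{dt}P_\Theta(z)=\sum\int_0^\infty\Big(4\Theta'|z'|^2-\Theta'''|z|^2-\iota\tfrac{2(p-2)}p\Theta'|z|^p\Big)dx.
\end{equation}
We fix a smooth nondecreasing $\chi$, with $\chi(0)=0$, $\chi(1)=1$ and $\chi'$ compactly supported in $(0,1)$, and we define the \emph{momentum flux}
\[
\TT(z)=\sum\int_0^1\left(4\chi'|z'|^2-\chi'''|z|^2\right)dx.
\]
The next estimate is a variant of one in \cite{kmm}.

\begin{lemma}\label{virial}
Let $\Theta(x)=\chi(x)\int_0^xe^{-by}dy$. If $z$ solves \eqref{half} and $\iota\|z\|_\infty$ is small, depending on $b$, then
\[
c\|z\|_b^2\le\frac d{dt}P_\Theta(z)+C\|z\|_{H^1(\K)}^2,
\]
with $c,C>0$ independent of $z$.
\end{lemma}

\begin{proof}
The contribution of $[0,1]$ to \eqref{mom} is $O(\|z\|^2_{H^1(\K)})$. On $[1,\infty)$ put $y=e^{-bx/2}z$. Then
\[
\int_1^\infty\left(4\Theta'|z'|^2-\Theta'''|z|^2\right)=4\int_1^\infty|y'|^2-2b|y(1)|^2.
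\]
With $\gamma=(p-2)b/2$, the nonlinear term involves $Y=\int_1^\infty e^{\gamma x}|y|^p$. An integration by parts gives
\[
Y\le\frac p\gamma\int_1^\infty e^{\gamma x}|y|^{p-1}|y'|\le\frac p\gamma\,Y^{1/2}\|z\|_\infty^{(p-2)/2}\|y'\|_{L^2(1,\infty)},
\]
so this term can be absorbed. Finally, $\int_1^\infty e^{-2bx}|z|^2=\int_1^\infty e^{-bx}|y|^2\le C(|y(1)|^2+\|y'\|_{L^2(1,\infty)}^2)$.
\end{proof}

\section{Stability without minimality}

The following criterion involves only the linear system \eqref{sys}. In assumption (B), the integral containing $W$ measures the mass extracted from $\phi$, and it is compared with the momentum flux.

\begin{theorem}\label{crit}
Let $\phi$ be as in Lemma~\ref{odd}, and assume the following.
\begin{itemize}
\item[(A)] There is no nonreal eigenvalue.
\item[(B)] There are $b\in(0,1]$ and $c,C>0$ such that, for all real $\xi\le\omega$, every solution of \eqref{sys} with $u_j\in H^1(\G)$ and $F_j\in L^2(\G)$ satisfies
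\begin{equation}\label{B}
c\sum_{j=1}^2\|u_j\|^2_{H^1(\K)}\le\sum_{j=1}^2\TT(u_j)-48\Big|\int_\G W\im(u_1\bar u_2)\Big|+C\sum_{j=1}^2\|F_j\|_b^2.
\end{equation}
\end{itemize}
Then there are $\delta_0,C_0>0$ such that every solution of \eqref{nls} with $\delta:=\|u(0)-\phi\|_{H^1}\le\delta_0$ satisfies
\begin{equation}\label{stab}
\sup_{t\in\R}\inf_{\theta\in\R}\|u(t)-e^{i\theta}\phi\|_{H^1(\G)}^2+\int_\R\|u^e(t)\|^2_{H^1(\K)}dt\le C_0\delta^2.
\end{equation}
\end{theorem}

\begin{proof}
By time reversal it is enough to consider $t\ge0$. Let $\eps$ be small, let $\delta<\eps$, and let $T>0$ be such that $\inf_\theta\|u(t)-e^{i\theta}\phi\|_{H^1}\le\eps$ on $[0,T]$. We prove \eqref{stab} on $[0,T]$ with $C_0$ independent of $T$; a continuity argument then concludes. Below, $C$ does not depend on $\delta,\eps,T$, and $\eps_1$ denotes any quantity of the form $C\eps^{\min\{1,p-2\}}$.

\medskip\noindent\emph{Step 1: the even part.}
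On $[0,T]$ choose a $C^1$ function $\theta(t)=\arg\int u(t)\phi$, and put $z=e^{-i\theta}u^e$ and $m(t)=\|z(t)\|_2^2$. Then $\|u-e^{i\theta}\phi\|_{H^1}\le C\eps$. Testing \eqref{nls} with $\phi$ gives $\theta'=-\omega+O(\eps)$.

Let $f(u)=|u|^{p-2}u$. The even part of $f(u)$ is
\[
\tfrac12\big(f(u^o+u^e)-f(u^o-u^e)\big)=\tfrac12\int_{-1}^1Df(u^o+\tau u^e)\,u^e\,d\tau.
\]
The real differential $Df$ is locally H\"older continuous with exponent $\min\{1,p-2\}$, and $Df(\phi)z=Vz+W\bar z$. Therefore
\begin{equation}\label{zeq}
i\partial_tz+z''+(\omega+V)z+W\bar z=h,\qquad|h|\le\eps_1|z|.
\end{equation}
Outside the loop $z$ solves \eqref{half} with $\iota=1$, and $h$ is a real multiple of $z$.

In the same way, from $\int|u|^p=\frac12\int(|u^o+u^e|^p+|u^o-u^e|^p)$ we obtain
\[
|S(u)-S(u^o)-Q(z)|\le\eps_1m.
\]
Now $S(u(t))=S(u(0))\le S(\phi)+C\delta^2$, and conservation of mass gives $|\|u^o\|_2^2-\mu|\le C\delta+m$. Hence Lemma~\ref{odd}(ii) yields
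\begin{equation}\label{en}
c\|u^o-e^{i\theta}\phi\|_{H^1}^2+Q(z)\le C\delta^2+\eps_1X\quad\text{on }[0,T],\qquad X:=\max_{[0,T]}m.
\end{equation}

We now \emph{extend} $z$ to $t>T$ as the solution of the linear equation \eqref{lin}. Then \eqref{zeq} holds for all $t\ge0$, with $h=0$ after time $T$. By (A) and Lemma~\ref{growth}, $z$ grows more slowly than any exponential.

\medskip\noindent\emph{Step 2: mass and momentum.}
Since $Q$ is constant after time $T$, and $Q(z)\ge\|z'\|_2^2-11m$, we have for all $t\ge0$
\begin{equation}\label{PM}
|P_\chi(z)|\le\|z\|_{H^1}^2\le12m+C\delta^2+\eps_1X.
\end{equation}
Put $\Pi(z)=2\int W\im z^2$. From \eqref{zeq} and \eqref{mom},
\begin{equation}\label{bal}
|m'-\Pi(z)|+\Big|\frac d{dt}P_\chi(z)-\TT(z)\Big|\le\eps_1\|z\|_{L^2(\K)}^2.
\end{equation}
In particular $|m'|\le C\|z\|^2_{L^2(\K)}$, so that $m\le C\delta^2$ on $[0,1]$.

Let $0<\eta\le\min\{\eps,1/T\}$, let $\rho(t)=\chi(t)e^{-\eta t}$ (with $\rho=0$ for $t<0$), and set
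\[
I=\int_0^\infty\rho^2\|z\|_{H^1(\K)}^2dt<\infty.
\]
Integrating the bound on $m'$, and using Fubini's theorem and $\eta T\le1$, we find
\begin{equation}\label{XJ}
X+2\eta\int_0^\infty\rho^2m\,dt\le C(\delta^2+I).
\end{equation}
Note that $(\rho^2)'=(\chi^2)'e^{-2\eta t}-2\eta\rho^2$, where the first term is supported in $[0,1]$. By \eqref{bal}, an integration by parts, \eqref{PM} and \eqref{XJ},
\begin{equation}\label{key}
\begin{aligned}
\int_0^\infty\rho^2\big(\TT(z)-12\,\Pi(z)\big)dt&\le-\int_0^\infty(\rho^2)'\big(P_\chi(z)-12m\big)dt+\eps_1I\\
&\le C\delta^2+\eps_1I.
\end{aligned}
\end{equation}
The essential point here is the one-sided bound $P_\chi(z)-12m\le C\delta^2+\eps_1X$. Similarly, Lemma~\ref{virial}, the inequality $|P_\Theta(z)|\le C\|z\|_{H^1}^2$, \eqref{PM} and \eqref{XJ} give
\begin{equation}\label{wt}
\int_0^\infty\rho^2\|z\|_b^2dt\le C(\delta^2+I).
\end{equation}

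\medskip\noindent\emph{Step 3: Fourier transform in time.}
The function $w=\rho z$ belongs to $L^2(\R;H^1(\G))$. It solves \eqref{zeq} on the whole time axis, with $h$ replaced by $F=\rho h+i\rho'z\in L^2(\R;L^2(\G))$. By \eqref{wt},
\begin{equation}\label{Fb}
\int_\R\|F\|_b^2dt\le C\delta^2+\eps_1I.
\end{equation}
Write $w(t)=(2\pi)^{-1/2}\int\hat w(\nu)e^{i\nu t}d\nu$. For almost every $\nu>0$, the functions
\[
u_1=\hat w(\nu),\quad u_2=\overline{\hat w(-\nu)},\quad F_1=\hat F(\nu),\quad F_2=\overline{\hat F(-\nu)}
\]
satisfy \eqref{sys} with $\xi=\omega-\nu$. By Plancherel's theorem,
\[
\int_\R\TT(w)\,dt=\int_0^\infty\big(\TT(u_1)+\TT(u_2)\big)d\nu,\qquad
\int_\R\Pi(w)\,dt=4\int_0^\infty\!\!\int_\G W\im(u_1\bar u_2)\,dx\,d\nu.
\]
Integrating \eqref{B} over $\nu>0$ and using \eqref{key} and \eqref{Fb}, we obtain $cI\le C\delta^2+\eps_1I$. For small $\eps$ this means $I\le C\delta^2$. Then $X\le C\delta^2$ by \eqref{XJ}. Finally, \eqref{PM}, \eqref{en} and $Q(z)\ge-11m$ give \eqref{stab} on $[0,T]$.
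\end{proof}

\section{Stable bound states}

We now consider the graph $\G=\G(d,s,N)$ in the picture. The loop is joined to a vertex $\vv$ by an edge of length $d$, which we call the \emph{stem}. A terminal edge of length $s$ and $N$ half-lines also emanate from $\vv$. We denote by $\LL$ the union of the loop and the stem.

\begin{center}
\begin{tikzpicture}
\draw(-0.8,0) circle(0.8);
\draw(0,0)--node[above]{$d$}(1.4,0)--node[right]{$s$}(1.4,1.2);
\fill(0,0) circle(1.6pt);\fill(1.4,0) circle(1.6pt);\fill(1.4,1.2) circle(1.6pt);
\node[below] at(1.4,0){$\vv$};
\foreach\y in{-0.9,-0.3,0.3,0.9}{\draw(1.4,0)--(4.4,\y) node[right]{$\scriptstyle\infty$};}
\end{tikzpicture}
\end{center}

A \emph{core solution} is an even continuous solution $(u_1,u_2)$ of \eqref{sys} with $F_j=0$ on the three bounded edges, which satisfies the Kirchhoff condition at the vertices other than $\vv$. We write $a_j=u_j(\vv)$. We denote by $q_j$ the sum of the derivatives of $u_j$ at $\vv$ along the stem and the terminal edge, both oriented towards $\vv$. Thus the Kirchhoff condition at $\vv$ says that $q_j$ is the sum of the derivatives along the half-lines.

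A core solution is determined by its values at the midpoint of the loop and at the tip of the terminal edge. Hence, as long as $\xi,g,d,s$ stay in a compact set, every sequence of normalized core solutions has a subsequence that converges to a nonzero core solution. Multiplying the equations by $\bar u_j$ and integrating over the bounded edges, we get
\begin{equation}\label{green}
\im(\bar a_1q_1)+\im\xi\,\|u_1\|_2^2=\int W\im(u_1\bar u_2)=-\im(\bar a_2q_2)+\im\xi\,\|u_2\|_2^2.
\end{equation}

We first study $\LL$ with a Dirichlet condition at $\vv$. Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $H=-d^2/dx^2-V$ on even functions on $\LL$, and let $\psi_j$ be real normalized eigenfunctions. The eigenvalues are simple. For $g=0$ they are the squares of the positive zeros of
\[
D(k)=\cos k\cos kd-2\sin k\sin kd.
\]
In this case $\lambda_2$ decreases strictly from $9\pi^2/4$ to $0$ as $d$ runs over $(0,\infty)$, so there is a unique $d_0$ for which $\lambda_2=2\pi^2$. For $(g,d)=(0,d_0)$ we have $0<\lambda_1<\pi^2/4$, and we fix $r\in(0,1)$ such that $\lambda_3>2\pi^2+2r$. Let
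\[
\RR=\{\xi\in\mathbb C:\ -r\le\re\xi\le\omega,\ \ 0\le\im\xi\le r\}.
\]
We say that $\xi$ is a \emph{Dirichlet eigenvalue} if the homogeneous system \eqref{sys} has a nonzero solution on $\LL$ that vanishes at $\vv$. For all other $\xi$, let $M(\xi)$ be the $2\times2$ matrix that maps the values at $\vv$ of a solution on $\LL$ to its derivatives at $\vv$. It is analytic in $\xi$, and real for real $\xi$.

\begin{lemma}\label{tune}
For every small $g>0$ one can choose $d=d(g)$, with $d(g)\to d_0$ as $g\to0$, so that the following hold.
\begin{itemize}
\item[(i)] There are exactly two Dirichlet eigenvalues in $\RR$. Both are real, and they satisfy $\xi_a=\lambda_1+O(g^2)$ and $\xi_b=g^{3/2}+O(g^2)$. For the normalized eigenfunctions, one component ($u_1$ at $\xi_a$, and $u_2$ at $\xi_b$) has $L^2$ norm and derivative at $\vv$ bounded away from zero. For the other component both quantities are $O(g)$.
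\item[(ii)] $M_{11}(0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we can choose $d(g)\to d_0$ such that $2\omega-\lambda_2=g^{3/2}$. The Dirichlet eigenvalues are the eigenvalues of the operator \eqref{defA} on $\LL$. Its diagonal part is self-adjoint, and the only eigenvalues of this part near $\RR$ are $\lambda_1$ and $g^{3/2}$. They are simple and uniformly isolated, with eigenfunctions $(\psi_1,0)$ and $(0,\psi_2)$.

The perturbation has norm $O(g)$ and is off-diagonal. So the two eigenvalues stay simple and move by $O(g^2)$, while the eigenfunctions move by $O(g)$ in $L^2$ and, by the equation, in $H^2$ of each edge. The eigenvalues stay real because the spectrum is invariant under conjugation. Since $\psi_j'(\vv)\ne0$ at $(g,d)=(0,d_0)$, (i) follows.

For (ii), let $(u_1,u_2)$ be the real solution on $\LL$ with $\xi=0$, $u_1(\vv)=1$ and $u_2(\vv)=0$. Writing $u_1=1+v$, we have
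\[
Hv=V+Wu_2,\qquad(H-2\omega)u_2=W(1+v).
\]
Therefore $\|v\|_2\le Cg(1+\|u_2\|_2)$, and in $L^2$
\[
u_2=-g^{-3/2}\langle W(1+v),\psi_2\rangle\,\psi_2+O\big(g(1+\|v\|_2)\big).
\]
It follows that $\|v\|_2=O(g^{1/2})$. Integrating the first equation over $\LL$, we get
\[
M_{11}(0)=-\int_\LL(Vu_1+Wu_2)=g^{-3/2}\langle W,\psi_2\rangle^2+O(g).
\]
As $g\to0$, $g^{-1}\langle W,\psi_2\rangle$ tends (up to the sign of $\psi_2$) to a nonzero multiple of
\begin{equation}\label{int}
\int_0^1\sin^{p-2}(\pi x)\cos(\sqrt2\pi x)\,dx=\cos\frac\pi{\sqrt2}\int_{-1/2}^{1/2}\cos^{p-2}(\pi y)\cos(\sqrt2\pi y)\,dy.
\end{equation}
The last integral is positive, because $\cos^{p-2}(\pi y)$ decreases with $|y|$ and $\int_{-Y}^Y\cos(\sqrt2\pi y)dy>0$ for $0<Y\le1/2$. So \eqref{int} is not zero, and $M_{11}(0)\ge cg^{1/2}$ for small $g$.
\end{proof}

Next we choose the terminal edge and the number of half-lines. With a Dirichlet condition at $\vv$, the eigenvalues of the terminal edge are $\kappa_n^2$, where
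\[
\kappa_n=\frac{(2n+1)\pi}{2s},\qquad n\ge0.
\]
At any other energy $\zeta$, the ratio between derivative and value at $\vv$ on this edge is $\sigma(\zeta)=-\sqrt\zeta\tan(s\sqrt\zeta)$. An integration by parts shows that $\im\sigma(\zeta)\ge0$ when $\im\zeta\le0$.

For $\xi\in\RR$, let $k_1=\sqrt{\xi_1}$ with argument in $[0,\pi/2]$, and let $k_2=\sqrt{\xi_2}$ with $\re k_2>0$. We call a core solution \emph{outgoing} if
\begin{equation}\label{out}
q_1=iNk_1a_1,\qquad q_2=-iNk_2a_2.
\end{equation}
For real $\xi$ we also set
\[
\Phi=\sum_{j=1}^2\Big(\frac{|q_j|^2}N+N\xi_j|a_j|^2\Big).
\]

\begin{lemma}\label{many}
Let $g>0$ be small, let $d=d(g)$, and choose $s$ so that $\kappa_0^2=2\omega$. If $N$ is large enough, then:
\begin{itemize}
\item[(a)] for $\xi\in\RR$, there is no nonzero outgoing core solution;
\item[(b)] for $\xi\in[0,\omega]$, every nonzero core solution satisfies $\Phi>24|\im(\bar a_1q_1)|$.
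\end{itemize}
For such an $N$, both properties persist under small changes of $(g,d,s)$.
\end{lemma}

\begin{proof}
The last assertion follows from the compactness of normalized core solutions.

We begin with two observations on core solutions with $\xi\in\RR$ and $a_1=a_2=0$. If $\xi\ne0$, neither $\xi_1$ nor $\xi_2$ is one of the $\kappa_n^2$, so the solution vanishes on the terminal edge; if it is not zero, it is one of the two eigenfunctions of Lemma~\ref{tune}. If $\xi=0$, the solution vanishes on $\LL$. In either case, if also $q_1=q_2=0$, the solution is zero by uniqueness for the Cauchy problem.

Now fix $g$, and suppose that (a) or (b) fails along a sequence $N\to\infty$. We may assume that $\xi\to\xi_*$ and that the normalized solutions converge.

\medskip\noindent\emph{Case 1: $\xi_*\ne0$.}
Both \eqref{out} and the failure of (b) imply $a_1,a_2\to0$. Hence the limit is an eigenfunction, and $\xi_*\in\{\xi_a,\xi_b\}$.

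If (a) fails, then \eqref{green} and \eqref{out} give
\[
\im\xi\,\big(\|u_1\|_2^2-\|u_2\|_2^2\big)+\frac1N\Big(\frac{\re k_1}{|k_1|^2}|q_1|^2-\frac{\re k_2}{|k_2|^2}|q_2|^2\Big)=0.
\]
By Lemma~\ref{tune}, for large $N$ both brackets are positive if $\xi_*=\xi_a$. Both are negative if $\xi_*=\xi_b$, since $g^2\xi_b^{-1/2}=O(g^{5/4})$. This is a contradiction.

If (b) fails, note that $\Phi>0$ and that $|\im(\bar a_1q_1)|\le\min_j|a_j||q_j|$ by \eqref{green}. When $\xi_*=\xi_b$ we have $|q_1|\le Cg|q_2|$ for large $N$, with $C$ independent of $g$, so
\[
\Phi\ge N\xi_1|a_1|^2+\frac{|q_2|^2}N\ge2\sqrt{\xi_1}\,|a_1||q_2|\ge cg^{-1/4}|a_1||q_1|.
\]
When $\xi_*=\xi_a$ we similarly find $\Phi\ge2\sqrt{\xi_2}\,|a_2||q_1|\ge cg^{-1}|a_2||q_2|$. Both estimates give a contradiction if $g$ is small.

\medskip\noindent\emph{Case 2: $\xi_*=0$.}
In this case constants may depend on $g$. The matrix $M(\xi)$ is bounded, and
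\begin{equation}\label{q1}
q_1=\big(M_{11}+\sigma(\xi_1)\big)a_1+M_{12}a_2,\qquad M_{11}+\sigma(\xi_1)\to M_{11}(0)>0.
\end{equation}
On the terminal edge $u_2=\beta\cos k_2y$, where $y$ is the distance from the tip. Hence
\begin{equation}\label{q2}
a_2=\beta\cos k_2s,\qquad q_2=M_{21}a_1+M_{22}a_2-\beta k_2\sin k_2s.
\end{equation}

Suppose that (a) fails. If $\xi=0$, then $a_2=0$. Otherwise $(M_{22}+\sigma(\xi_2)+iNk_2)a_2=-M_{21}a_1$, and the bracket has imaginary part at least $cN$. In both cases $|a_2|\le C|a_1|/N$. Since $\re(-iNk_1)\ge0$, \eqref{out} and \eqref{q1} force $a_1=0$ for large $N$. Then all $a_j,q_j$ vanish, which is a contradiction.

Suppose that (b) fails. By the choice of $s$ we have $|\cos k_2s|\le C\xi$, so \eqref{q2} gives $|a_2|\le C\xi(|q_2|+|a_1|)$. As $M$ and $\sigma(\xi_1)$ are real, \eqref{q1} yields
\[
|\im(\bar a_1q_1)|\le C|a_1||a_2|\le C\xi|a_1|\big(|q_2|+|a_1|\big)\le C\Big(\sqrt\xi+\frac1N\Big)\Phi.
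\]
For large $N$ this is compatible with the failure of (b) only if $\Phi=0$. But then $q_1=q_2=a_2=0$, and $a_1=0$ by \eqref{q1}, which is again a contradiction.
\end{proof}

At high energies, a wave might be almost trapped between $\LL$ and the terminal edge. An arithmetic condition on the lengths rules this out.

\begin{lemma}\label{high}
Let $s$ be rational, and let $d<1$ be a quotient of two odd integers. Then $D(\kappa_n)\ne0$ for every $n$. Moreover, there is $\Lambda>0$ such that \eqref{B} holds for all $\xi\le-\Lambda$, uniformly in $g\in[0,g_0]$ and $b\in(0,1]$.
\end{lemma}

\begin{proof}
We have $2D(k)=3\cos k(1+d)-\cos k(1-d)$. Suppose that $D(k)=0$ for $k=\kappa_n$, which is a rational multiple of $\pi$. Then $2\cos k(1+d)$ is an algebraic integer, and all its Galois conjugates have modulus at most $2/3$. Its norm is therefore zero, so $\cos k(1+d)=\cos k(1-d)=0$. Consequently $(1+d)/(1-d)$ is a quotient of odd integers. This is impossible: if $d=l/l'$ with $l,l'$ odd, exactly one of the two even numbers $l'\pm l$ is divisible by $4$.

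Let $D_1(k)=\cos k\sin kd+2\sin k\cos kd$, so that $D^2+D_1^2\ge1$. Since $D(k)$ and $\cos ks$ have no common real zero, the linear map
\[
(\alpha,\beta)\mapsto\big(\alpha D(k),\ \beta\cos ks,\ \alpha D_1(k)+\beta\sin ks\big)
\]
is injective for every $k\in\R$. It is periodic in $k$, so
\begin{equation}\label{inj}
|\alpha|+|\beta|\le C\big(|\alpha D(k)|+|\beta\cos ks|+|\alpha D_1(k)+\beta\sin ks|\big).
\end{equation}

Now let $(u_1,u_2)$ solve \eqref{sys}, with $k=\sqrt{\xi_2}$ large. The first equation is then coercive. Testing it with $\bar u_1$ times the square of the weight in $\|\cdot\|_b$, we obtain
\begin{equation}\label{u1}
\|u_1\|_{H^1(\K)}^2\le Ck^{-2}\big(\|F_1\|_b^2+\|u_2\|^2_{L^2(\K)}\big).
\end{equation}

Write the second equation as $u_2''+k^2u_2=G$, where $G=F_2-Vu_2-Wu_1$. Set
\[
\Gamma=\|G\|_{L^2(\K)},\qquad\mathcal N^2=\|u_2'\|^2_{L^2(\K)}+k^2\|u_2\|_{L^2(\K)}^2.
\]
Along each edge of $\K$, the vector $(ku_2,u_2')$ differs by $O(\Gamma)$ from the one obtained with $G=0$ and the same initial values. Let $\alpha$ and $\beta$ be the values of $ku_2$ at the midpoint of the loop and at the tip. Then, up to errors $O(\Gamma)$,
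\[
ku_2(\vv)=\alpha D(k)=\beta\cos ks,\qquad\sum u_2'(0)=-\alpha D_1(k)-\beta\sin ks,
\]
where the sum runs over the half-lines. By \eqref{inj},
\[
\mathcal N^2\le C\sum\big(|u_2'(0)|^2+k^2|u_2(0)|^2\big)+C\Gamma^2.
\]
On the other hand, integrating by parts twice,
\begin{equation}\label{flux}
\TT(u_2)=2\sum\int_0^1\chi'\big(|u_2'|^2+k^2|u_2|^2-\re(\bar u_2G)\big)dx.
\end{equation}
It follows that $\TT(u_2)\ge c\mathcal N^2-C\Gamma^2$. By \eqref{u1}, each of
\[
\Gamma^2,\qquad\|u_1\|^2_{H^1(\K)},\qquad|\TT(u_1)|,\qquad\Big|\int W\im(u_1\bar u_2)\Big|
\]
is at most $Ck^{-2}\mathcal N^2+C\sum_j\|F_j\|_b^2$. This proves \eqref{B} for large $k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $p\in(2,6)$ there exist $d,s,N$ and a nonempty open interval $J\subset(0,\infty)$ with the following property. For every $\mu\in J$, the graph $\G(d,s,N)$ carries a real, sign-changing bound state of mass $\mu$ which has infinite Morse index and is orbitally stable in $H^1(\G)$, with the estimate \eqref{stab}.
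\end{theorem}

\begin{proof}
Fix a small $g$ and a large $N$ as in Lemma~\ref{many}. Move $d$ and $s$ slightly, so that Lemma~\ref{high} applies. (Note that $d_0<1$: for $d=1$ the equation $D(k)=0$ reads $\tan^2k=1/2$, so $\lambda_2<\pi^2$.) Properties (a) and (b), and the inequality $|2\omega-\kappa_0^2|<r$, then hold for all $g$ in some open interval $J_0$ of small positive numbers. We show that (A) and (B) hold for all but finitely many $g\in J_0$. By Lemma~\ref{odd}, Remark~\ref{notmin} and Theorem~\ref{crit}, this is enough.

\medskip\noindent\emph{Step 1: proof of (A).}
Let $\xi$ be a nonreal eigenvalue. Exchanging the components and conjugating if necessary, we may assume that $\re\xi\le\omega$ and $\im\xi>0$. The identity \eqref{green}, written on the whole graph without boundary terms, gives $\|u_1\|_2=\|u_2\|_2$. Testing the first equation with $\bar u_1$, we then find
\[
\im\xi\le\|W\|_\infty,\qquad\re\xi\ge-\|V\|_\infty-\|W\|_\infty,
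\]
so that $\xi\in\RR$. On the half-lines, $u_1=a_1e^{ik_1x}$ and $u_2=a_2e^{-ik_2x}$. The eigenfunction therefore restricts to a nonzero outgoing core solution, which contradicts (a).

\medskip\noindent\emph{Step 2: negative energies.}
We claim that, for all but finitely many $g\in J_0$, there is no nonzero core solution with
\begin{equation}\label{bic}
\xi<0,\qquad q_1=-N\sqrt{-\xi}\,a_1,\qquad a_2=q_2=0.
\end{equation}
For $\xi\ge-r$ this follows from (a), so let $\xi<-r$. We extend such a solution to the half-lines by $u_1=a_1e^{-\sqrt{-\xi}\,x}$ and $u_2=0$. The result is an eigenfunction on $\G$.

Suppose first that $\xi_2$ is not one of the $\kappa_n^2$. Then $u_2$ vanishes on the terminal edge, and hence on the stem. Solving the second equation on the loop from zero Cauchy data, we get $\|u_2\|_2\le Cg\|u_1\|_2$, with $C$ independent of $\xi,d,s,N$. The first equation gives $(r-\|V\|_\infty)\|u_1\|_2\le\|W\|_\infty\|u_2\|_2$. As $g$ is small, the solution is zero.

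Suppose now that $\xi_2=\kappa_n^2$; necessarily $n\ge1$. For the eigenfunction we have $\TT(u_1)=\TT(u_2)=0$, by the identity \eqref{flux} for each component, and $\int W\im(u_1\bar u_2)=0$ by \eqref{green}. So Lemma~\ref{high} excludes all large $n$, uniformly in $g$.

For each of the remaining $n$, the restriction of the solution to $\LL$ is not zero, since otherwise $a_j=q_j=0$ would make it vanish on the terminal edge too. This restriction satisfies
\[
u_2(\vv)=0,\qquad u_1'(\vv)+\big(\sigma(\xi)+N\sqrt{-\xi}\big)u_1(\vv)=0,\qquad\xi=2\omega-\kappa_n^2.
\]
These are two linear conditions on the values of $u_1,u_2$ at the midpoint of the loop. Their determinant is analytic in $g$ near $[0,\sup J_0]$, by Lemma~\ref{odd}(i) and because $2\omega-\kappa_n^2$ stays negative there. At $g=0$ the system decouples, and the determinant is $\pm D(\kappa_n)$ times a positive number. It is therefore not identically zero, and it has finitely many zeros in $J_0$. The claim follows.

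\medskip\noindent\emph{Step 3: proof of (B).}
Fix $g\in J_0$ as in Step 2. By compactness, the inequality in (b) holds for $\xi\in[-4b^2,\omega]$, for some $b\in(0,1]$. By Lemma~\ref{high}, it suffices to prove \eqref{B} for $\xi\in[-\Lambda,\omega]$.

If it fails, there is a sequence of solutions with $\sum_j\|u_j\|_{H^1(\K)}^2=1$ that violate \eqref{B} with $c=1/n$ and $C=n$. Along this sequence $\|F_j\|_b\to0$. Passing to a subsequence, $\xi$ converges, and the solutions converge in $C^1$ on each edge of $\K$. The limit is a nonzero solution of the homogeneous system on $\K$. By \eqref{flux} and \eqref{green}, it satisfies
\begin{equation}\label{lim}
\sum_{j=1}^2\sum\big(|u_j'(0)|^2+\xi_j|a_j|^2\big)\le24|\im(\bar a_1q_1)|,
\end{equation}
where the inner sum runs over the half-lines. If the limit vanished on the bounded edges, \eqref{lim} would make it vanish on all of $\K$. So it restricts to a nonzero core solution.

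By the Cauchy--Schwarz inequality, the left side of \eqref{lim} is at least $\Phi$. This contradicts (b) if $\xi\ge-4b^2$.

If $\xi<-4b^2$, we use the fact that the terms of the sequence belong to $H^1(\G)$. With $\kappa=\sqrt{-\xi}\ge2b$, on every half-line they satisfy
\[
|u_1'(0)+\kappa u_1(0)|=\Big|\int_0^\infty e^{-\kappa x}F_1\,dx\Big|\le C\|F_1\|_b\to0.
\]
In the limit, $u_1'(0)=-\kappa a_1$ on every half-line. Then the terms with $j=1$ and the right side of \eqref{lim} vanish, and so $a_2=q_2=0$. The limit thus satisfies \eqref{bic}, which contradicts Step 2.
\end{proof}

\begin{corollary}\label{cor}
For every $p\in(2,6)$ and every $\mu>0$, there is a noncompact metric graph with three bounded edges that carries an orbitally stable, sign-changing bound state of mass $\mu$.
\end{corollary}

\begin{proof}
The map $u\mapsto\tau^{2/(p-2)}u(\tau^2t,\tau x)$ sends solutions on $\G$ to solutions on the graph whose lengths are divided by $\tau$. It multiplies the mass by $\tau^{(6-p)/(p-2)}$, which takes every positive value.
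\end{proof}

\section{Some examples}

The following examples describe the graphs more concretely, and show two limits to what can be expected.

\begin{example}
As $g\to0$, the lengths chosen in Section~4 converge to values that do not depend on $p$. The stem tends to the smallest positive solution of $\tan(\sqrt2\pi)\tan(\sqrt2\pi d_0)=1/2$, that is, $d_0\approx0.031$. The terminal edge tends to $1/(2\sqrt2)\approx0.354$. So, for every subcritical power, stable sign-changing states occur on graphs made of a loop of length $2$, two edges of approximately these lengths, and sufficiently many half-lines. The proof gives no explicit value for $N$.
\end{example}

\begin{example}\label{tad}
Some tuning of the graph is needed. Let $\G$ consist of the loop and $N\ge1$ half-lines attached to its vertex; for $N=1$ this is the tadpole. We claim that $\phi_g$ is \emph{linearly unstable} for all small $g$, as conjectured for the tadpole in \cite{nps}.

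Here the matrix $M$ refers to the loop alone, with the derivatives at its two ends added. It is analytic near $(\xi,g)=(0,0)$, because neither $0$ nor $2\pi^2$ is an even Dirichlet eigenvalue of $[-1,1]$. It is diagonal when $g=0$. Testing the two equations with $1$ and $\cos(\sqrt2\pi x)$ respectively, we find
\[
M_{11}=-c_1g+O(g^2+|\xi|),\qquad M_{21}=c_2g+O(g^2+g|\xi|),
\]
where $c_1>0$, and $c_2\ne0$ by \eqref{int}. With $\xi=k_1^2$, the conditions \eqref{out} have a solution with $a_1=1$ exactly when
\[
M_{11}-iNk_1=\frac{M_{12}M_{21}}{M_{22}+iNk_2},\qquad a_2=-\frac{M_{21}}{M_{22}+iNk_2}.
\]
The implicit function theorem gives a root $k_1=ic_1g/N+O(g^2)$, and for this root $a_2\ne0$. From \eqref{green},
\[
\re k_1\,\Big(N+2\im k_1\big(\|u_1\|_2^2-\|u_2\|_2^2\big)\Big)=N\re k_2\,|a_2|^2>0.
\]
The bracket is $N+O(g)$, so $\re k_1>0$ and $\im\xi>0$. Both components decay on the half-lines, and $\xi$ is a nonreal eigenvalue. The instability comes from the negative sign of $M_{11}(0)$, which is the sign reversed by Lemma~\ref{tune}.
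\end{example}

\begin{example}
The states of Theorem~\ref{main} are not asymptotically stable, although \eqref{stab} shows that the even part of a perturbation leaves $\K$ in an integrated sense. Indeed, an odd initial datum generates an odd solution, which keeps all its mass and energy on the loop. If such a solution is close to $\phi_g$ and converges in $H^1(\K)$ to the orbit of some $\phi_{g'}$, then it has the same mass and energy as $\phi_{g'}$. By Lemma~\ref{odd}(ii), it lies on that orbit from the start.
\end{example}

\end{document}
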